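\documentclass[aps,prd,eqsecnum,notitlepage]{revtex4-1}

\usepackage{amsfonts,amsmath,amssymb,bm}

\DeclareMathOperator{\tr}{tr}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Imm}{\operatorname{Im}}

\begin{document}

\title{Collective instabilities of a dense Majorana neutrino gas in matter and electromagnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the stability of a dense gas of Majorana neutrinos that interact with matter, with each other and, through transition magnetic moments, with an electromagnetic field. The masses are neglected. Without the field, such a gas is unstable only if the lepton number angular distributions $G_a$ of two flavors cross. We show that this rule fails in any nonzero magnetic field. First we split the two-flavor equations exactly into a flavor system and a lepton number system. Then we prove that every homogeneous stationary state whose total lepton number has one sign in all directions is unstable, at any field strength, density and anisotropy. For three flavors with one moment $\mu_{12}$, away from resonances, uncrossed $1$--$3$ flavor waves grow in a weak field if and only if $G_3$ lies between $G_1$ and $-G_2$ in some direction. The growth rate is quadratic in the field. With three nonzero moments, a generic uncrossed gas in neutron-rich matter is unstable. Finally, we prove a nonlinear converse for one moment and find growth rates for an isotropic gas in closed form.
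\end{abstract}

\maketitle

\section{Introduction}

Neutrinos in a supernova or a neutron star merger are refracted both by matter and by each other. The second effect makes their flavor evolution collective (see the reviews~\cite{DuaFulQia10,Fio26}). The same objects can host strong magnetic fields. If neutrinos are Majorana particles with transition magnetic moments, the field turns a neutrino of one flavor into an antineutrino of another~\cite{SchVal81,LimMar88}.

An effective Hamiltonian containing matter, the field and the self-interaction was derived by Dvornikov~\cite{Dvo12}, who found that the self-interaction of ultrarelativistic particles is diagonal in helicity. Later derivations confirmed this structure and added mass corrections and pair correlations~\cite{VlaFulCir14,SerVol14,KarRafVog15}. The large effects of a tiny moment reported in Ref.~\cite{GouSha12} were obtained with a different self-interaction term and were not confirmed~\cite{Abb20,KhaShu21}. Abbar~\cite{Abb20} found numerically that a field comparable to the other potentials leads to a flavor equilibrium. Kharlanov and Shustov~\cite{KhaShu21} treated the moment as a small perturbation in a two-flavor gas and found no new instability for the standard self-interaction. Spin-flavor conversion in magnetized supernova models was recently studied in Refs.~\cite{Man26,Ehr26}.

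Without the field the stability problem is well understood. A homogeneous gas of massless neutrinos is unstable if and only if the lepton number angular distributions of two flavors cross~\cite{Mor22,FioRaf24}. With masses a crossing in angle or energy is still necessary~\cite{Das22}, although not always sufficient~\cite{DasMuk25,FioRaf25}. The extension of the normal mode analysis to spin-flavor correlations was left open in Ref.~\cite{Air18}. We are not aware of a counterpart of the crossing theorem for the Hamiltonian of Ref.~\cite{Dvo12}.

In the present work we obtain such a counterpart and show that the field produces instabilities where there is no crossing. In Sec.~\ref{KIN} we reduce the kinetic equations. In Sec.~\ref{DISP} we derive a dispersion relation that is exact in the field. In Sec.~\ref{STRONG} we prove instability at arbitrary field strength, which is our main result. In Sec.~\ref{WEAK} we find the criterion that replaces the crossing condition in a weak field, and in Sec.~\ref{NONLIN} we prove a nonlinear converse. Explicit growth rates are given in Sec.~\ref{ISO}. The results and their limits are summarized in Sec.~\ref{CONCL}.

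\section{Kinetic equations\label{KIN}}

In this section we recall the mean-field equations and show that they close on a smaller set of variables. For two flavors these variables form two independent vectors.

We consider $N=2$ or $3$ flavors, labeled $a=1,\dots,N$ in an arbitrary order. As in the theory of fast flavor conversion, we neglect masses, collisions and pair correlations. We write $v^\mu=(1,\mathbf v)$ with $|\mathbf v|=1$, use the metric $\eta=\mathrm{diag}(1,-1,-1,-1)$, and denote the average over $\mathbf v$ by $\langle\dots\rangle$. The $2N\times2N$ density matrix obeys~\cite{Dvo12,Abb20,KhaShu21}
\begin{equation}\label{kin}
  \ii\,v\cdot\partial\rho=[H,\rho],
  \qquad
  \rho=\begin{pmatrix}\rho_{--}&\rho_{-+}\\ \rho_{+-}&\rho_{++}\end{pmatrix},
  \qquad
  H=\begin{pmatrix}v\cdot\Sigma& B_{\mathbf v}M\\ B_{\mathbf v}M^\dagger&-v\cdot\Sigma^{\mathrm T}\end{pmatrix},
\end{equation}
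where
\begin{equation}\label{Sigma}
  \Sigma^\mu=\Lambda^\mu+\langle v^\mu(R+\tr R)\rangle,
  \qquad
  R=\sqrt2G_{\mathrm F}\int\frac{E_\nu^2\,\dd E_\nu}{2\pi^2}\,(\rho_{--}-\rho_{++}^{\mathrm T}).
\end{equation}
Here $M=-M^{\mathrm T}$ is the matrix of magnetic moments. The matter potential $\Lambda^\mu$ is diagonal in flavor. For matter at rest $\Lambda_a^0=\sqrt2G_{\mathrm F}(n_a-n_n/2)$, where $n_a$ and $n_n$ are the net charged lepton and neutron densities. The field enters through
\begin{equation}
  B_{\mathbf v}=|\mathbf B-\mathbf v(\mathbf v\cdot\mathbf B)-\mathbf v\times\mathbf E|.
\end{equation}
Its phase has been absorbed into the helicity states, which does not affect Eq.~\eqref{Sigma}. The square $B_{\mathbf v}^2$ is a quadratic form in $v^\mu$. For a nonzero field it vanishes only in the principal null directions, of which there are at most two.

Let $C$ interchange the helicity blocks, and put $\tilde X=CX^{\mathrm T}C$. The antisymmetry of $M$ gives $\tilde H=-H$, so $\tilde\rho$ obeys the same equation as $\rho$. Since $H$ does not depend on $E_\nu$, the matrix
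\begin{equation}\label{Ddef}
  D=\sqrt2G_{\mathrm F}\int\frac{E_\nu^2\,\dd E_\nu}{2\pi^2}\,(\rho-\tilde\rho)
  =\begin{pmatrix}R&Z\\ Z^\dagger&-R^{\mathrm T}\end{pmatrix},
  \qquad Z^{\mathrm T}=-Z,
\end{equation}
satisfies the closed equation $\ii\,v\cdot\partial D=[H,D]$. Both $H$ and $D$ belong to the algebra $\mathfrak{so}(2N)$.

For two flavors we can take $M_{12}=\mu>0$, and we put $b=\mu B_{\mathbf v}$. In the basis $(\nu_1,\nu_2,\bar\nu_2,-\bar\nu_1)$ the block $Z$ becomes a multiple of the unit matrix, and $-R^{\mathrm T}$ becomes $R-\tr R$. Hence $D=\mathbf P\cdot\bm\sigma+\mathbf S\cdot\bm\tau$, where the Pauli matrices $\bm\sigma$ act within the blocks and $\bm\tau$ act between them. The same is true of $H$. The two sets of matrices commute, so
\begin{align}
  v\cdot\partial\,\mathbf P&=2v_\mu\left[\tfrac12\tr(\bm\sigma\Lambda^\mu)+\langle v^\mu\mathbf P\rangle\right]\times\mathbf P,
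  \label{Peq}\\
  v\cdot\partial\,\mathbf S&=2\,(b,0,v\cdot q)\times\mathbf S,
  \qquad
  q^\mu=\tfrac12\tr\Lambda^\mu+3\langle v^\mu S_3\rangle .
  \label{Seq}
\end{align}
Equation~\eqref{Peq} is the usual equation of fast flavor conversion and does not contain the field. Equation~\eqref{Seq} governs the total lepton number $2S_3=\tr R$ and does not contain $\mathbf P$. This decoupling holds for arbitrary inhomogeneous and nonlinear solutions.

Note that the combination $\rho-\tilde\rho$ already appears in the self-interaction term of Refs.~\cite{Abb20,KhaShu21}. The decoupling reflects the $SU(2)$ invariance of a transition moment, which is known from model building~\cite{Vol88,BabMoh89}.

\section{Dispersion relation\label{DISP}}

In this section we construct stationary states and linearize around them. Two kinds of waves feel the field, and they obey dispersion relations of the same form.

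From now on the field and the matter are constant, except where stated. We take three flavors with one nonzero moment, $M_{12}=\mu$, and return to a general $M$ in Sec.~\ref{WEAK}. The two-flavor case is obtained by dropping the third flavor.

For a diagonal $\Sigma$ we define $q=(\Sigma_1+\Sigma_2)/2$, $r=(\Sigma_1-\Sigma_2)/2$ and
\begin{equation}
  h^2=(v\cdot q)^2+b^2,\qquad \cos2\theta=\frac{v\cdot q}{h},\qquad \sin2\theta=\frac bh .
\end{equation}
If $q$ is timelike, no direction is at the spin-flavor resonance $v\cdot q=0$. We then give $h$ the sign of $q^0$, so that $\theta\to0$ with the field. Otherwise we take $h\ge0$. The states
\begin{equation}
  \cos\theta\,\nu_1+\sin\theta\,\bar\nu_2,\qquad -\sin\theta\,\nu_1+\cos\theta\,\bar\nu_2,\qquad \nu_3
\end{equation}
are eigenstates of $H$ with energies $v\cdot r+h$, $v\cdot r-h$ and $v\cdot\Sigma_3$. Their charge conjugates have the opposite energies. We get a stationary $D$ by assigning to these three states the eigenvalues $G_1(\mathbf v)$, $-G_2(\mathbf v)$ and $G_3(\mathbf v)$, and the opposite values to their conjugates. At zero field the $G_a$ are the usual lepton number distributions. The matrix $R$ is diagonal in this state, and Eq.~\eqref{Sigma} reduces to the condition
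\begin{equation}\label{self}
  q^\mu=\tfrac12(\Lambda_1+\Lambda_2)^\mu+\left\langle v^\mu\left[\tfrac32(G_1+G_2)\cos2\theta+G_3\right]\right\rangle,
\end{equation}
together with explicit expressions for $r$ and $\Sigma_3$.

Consider a perturbation proportional to $e^{-\ii K\cdot x}$. In the eigenbasis of $H$, with energies $E_m$ and eigenvalues $D_m$, the linearized equation gives
\begin{equation}\label{resp}
  \delta D_{mn}=-\frac{D_m-D_n}{v\cdot K-E_m+E_n}\,\delta H_{mn}.
\end{equation}
The same formula with $\rho$ in place of $D$ gives $\delta\rho$. The lepton numbers $L_3$ and $L_1-L_2$ are conserved, so each off-diagonal element of $\delta\Sigma$ evolves separately. The element $\delta\Sigma_{12}$ does not feel the field, by Eq.~\eqref{Peq}.

In the diagonal sector only $\delta S_3$ can grow. Then $\delta H=(v\cdot a)\tau_3$ with $a^\mu=3\langle v^\mu\delta S_3\rangle$, and $\tau_3$ has the matrix element $-\sin2\theta$ between the two mixed states. For the element $\delta\Sigma_{13}^\mu=a^\mu$, the matrix elements of $\delta H$ between the two mixed states and $\nu_3$ are $(v\cdot a)\cos\theta$ and $-(v\cdot a)\sin\theta$. Inserting Eq.~\eqref{resp} into Eq.~\eqref{Sigma}, we get in both cases $A^{\mu\nu}a_\nu=0$, where
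\begin{equation}\label{A}
  A^{\mu\nu}(k)=\eta^{\mu\nu}+\left\langle v^\mu v^\nu\left[\frac{w_+}{v\cdot k-\varepsilon}+\frac{w_-}{v\cdot k+\varepsilon}\right]\right\rangle .
\end{equation}
For the lepton number waves,
\begin{equation}\label{wL}
  k=K,\qquad \varepsilon=2h,\qquad w_\pm=\pm\tfrac32(G_1+G_2)\sin^22\theta .
\end{equation}
For the $1$--$3$ flavor waves,
\begin{equation}\label{wF}
  k=K-r+\Sigma_3,\qquad \varepsilon=h,\qquad w_+=(G_1-G_3)\cos^2\theta,\qquad w_-=-(G_2+G_3)\sin^2\theta .
\end{equation}
The $2$--$3$ waves follow by the interchange $1\leftrightarrow2$. We call a channel unstable if $\det A=0$ for some $k=(\omega,\mathbf k)$ with real $\mathbf k$ and $\Imm\omega>0$.

For real $\mathbf k$ one has
\begin{equation}\label{nocross}
  \Imm\left(a_\mu^*A^{\mu\nu}a_\nu\right)=-\Imm\omega\sum_\pm\left\langle\frac{w_\pm|v\cdot a|^2}{|v\cdot k\mp\varepsilon|^2}\right\rangle .
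\end{equation}
Thus a channel is stable if both weights have one common sign. This is the standard argument for the necessity of a crossing~\cite{Mor22,Das22}.

At $b=0$ Eqs.~\eqref{A} and~\eqref{wF} reproduce the dispersion relation of Ref.~\cite{IzaRafTam17}. The field adds a second band of poles, whose weight can have the opposite sign although no two $G_a$ cross.

\section{Arbitrary field strength\label{STRONG}}

In this section we prove that weights of opposite signs always lead to an instability. We locate a wave vector at which the two bands touch, rewrite Eq.~\eqref{A} as an eigenvalue problem with an indefinite energy, and exclude real eigenvalues. No expansion in the field or the density is made.

The statement is as follows. \emph{Let $\varepsilon^2=Q_{\mu\nu}v^\mu v^\nu>0$, and let $\varepsilon$ not be a linear function of $v^\mu$. Let the weights $w_\pm$ be continuous, have finitely many zeros, and have opposite signs. Then the channel is unstable.}

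Interchanging the bands if necessary, we take $\varepsilon>0$. We denote the sign of $w_+$ by $s$.

For real $\mathbf k$ the poles in Eq.~\eqref{A} fill the bands $\omega=\mathbf k\cdot\mathbf v\pm\varepsilon$. These are separated at $\mathbf k=0$ and overlap at large $|\mathbf k|$. Therefore on every ray of wave vectors there is a real $k_*$ at which they touch:
\begin{equation}
  d_\pm(\mathbf v)\equiv\varepsilon\mp v\cdot k_*\ge0,\qquad d_+(\mathbf v_1)=d_-(\mathbf v_2)=0 .
\end{equation}
Here $\mathbf v_1\ne\mathbf v_2$, because $d_++d_-=2\varepsilon$. The gradient of $d_\pm$ on the sphere vanishes at its minimum, so $\mathbf k_*$ lies in the span of $\mathbf v_i$ and $\nabla\varepsilon(\mathbf v_i)$. By choosing the ray outside finitely many planes we ensure that $w_+(\mathbf v_1)$ and $w_-(\mathbf v_2)$ are nonzero. The functions $d_\pm$ are analytic and do not vanish identically, so they are positive almost everywhere. They are bounded by a constant times $|\mathbf v-\mathbf v_{1,2}|^2$.

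We look for zeros of $\det A$ on a line $k=k_*+\kappa n$, where $n=(1,u\mathbf e)$, $|\mathbf e|=1$ and $0<u<1$. On the Hilbert space $\mathfrak h$ of pairs $\psi=(\psi_+,\psi_-)$ of square integrable functions of $\mathbf v$, we define
\begin{equation}
  j^\mu=\sum_\pm\left\langle\sqrt{|w_\pm|}\,v^\mu\psi_\pm\right\rangle,
  \qquad
  (\mathcal E\psi)_\pm=d_\pm\psi_\pm-s\sqrt{|w_\pm|}\,v\cdot j,
  \qquad
  (\mathcal N\psi)_\pm=\pm(v\cdot n)\psi_\pm .
\end{equation}
The operators $\mathcal E$, $\mathcal N$ and $\mathcal N^{-1}$ are bounded and self-adjoint. The equation $\mathcal E\psi=\kappa\mathcal N\psi$ reads
\begin{equation}\label{eig}
  (\varepsilon\mp v\cdot k)\,\psi_\pm=s\sqrt{|w_\pm|}\,v\cdot j .
\end{equation}
A nonzero solution has $j\ne0$, since $\varepsilon\mp v\cdot k\neq0$ almost everywhere. If $\kappa$ is not real, Eq.~\eqref{eig} implies $A^{\mu\nu}(k)j_\nu=0$.

We need two properties of $\mathcal E$. First, the form
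\begin{equation}\label{form}
  (\psi,\mathcal E\psi)=\sum_\pm\langle d_\pm|\psi_\pm|^2\rangle-s\,j^*\cdot j
\end{equation}
takes negative values. To see this, let $\chi_\pm$ be the indicator functions of small caps around $\mathbf v_1$ and $\mathbf v_2$, and put
\begin{equation}
  \psi_+=\frac{\chi_+\sqrt{|w_+|}}{I_+(d_++\delta)},\qquad
  \psi_-=s\,\frac{\chi_-\sqrt{|w_-|}}{I_-(d_-+\delta)},\qquad
  I_\pm=\left\langle\frac{\chi_\pm|w_\pm|}{d_\pm+\delta}\right\rangle .
\end{equation}
As $\delta\to+0$ the integrals $I_\pm$ diverge at least logarithmically. The first term of Eq.~\eqref{form} is at most $1/I_++1/I_-$ and tends to zero. The current is close to $v_1+sv_2$, so the second term is close to $-2v_1\cdot v_2<0$.

Second, $\mathcal E$ is injective. At $\kappa=0$, the function $\psi_+$ in Eq.~\eqref{eig} is square integrable only if $v\cdot j$ and its gradient vanish at $\mathbf v_1$. This means $j\propto v_1$. In the same way $j\propto v_2$, and hence $j=0$.

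Now we use Pontryagin's theorem~\cite{Pon44,Bog74}. It concerns a Hilbert space with a bounded, boundedly invertible Hermitian form $[\cdot,\cdot]$ whose maximal negative subspaces have a finite dimension $m$. It states that a bounded operator that is self-adjoint in this form has an $m$-dimensional invariant subspace on which the form is nonpositive. We apply it to $\mathfrak h\oplus\mathbb C^4$ with
\begin{equation}
  [(\phi,j),(\phi',j')]=(\phi,\phi')-s\,j^*\cdot j',
\end{equation}
for which $m=1$ or $3$. Let $\Gamma\psi=(\sqrt d\,\psi,j)$, and let $\Gamma^+$ be its adjoint with respect to this form. Then $\Gamma$ is injective and $\Gamma^+\Gamma=\mathcal E$. The operator $\mathcal L=\Gamma\mathcal N^{-1}\Gamma^+$ is self-adjoint. Let $\mathcal V$ be its invariant subspace given by the theorem.

Suppose that $\mathcal L$ is nilpotent on $\mathcal V$. We have $\mathcal L^m=\Gamma(\mathcal N^{-1}\mathcal E)^{m-1}\mathcal N^{-1}\Gamma^+$, and all factors to the left of $\Gamma^+$ are injective. Hence $\Gamma^+\mathcal V=0$, i.e.\ the range of $\Gamma$ is orthogonal to $\mathcal V$. But this range contains a negative vector, by the first property of $\mathcal E$. Together with $\mathcal V$ it would span a nonpositive subspace of dimension $m+1$, which is impossible. Therefore $\mathcal Ly=\kappa y$ for some nonzero $y\in\mathcal V$ and $\kappa\ne0$. The function $\psi=\mathcal N^{-1}\Gamma^+y$ obeys $\Gamma\psi=\kappa y$, so that
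\begin{equation}\label{pont}
  \mathcal E\psi=\kappa\mathcal N\psi,\qquad (\psi,\mathcal E\psi)\le0,\qquad \psi\neq0,\qquad\kappa\ne0 .
\end{equation}

Let us show that $\kappa$ cannot be real for a suitable $n$. We take $\mathbf e$ in a small cap on which $d_\pm\ge d_0>0$, and $u$ close to one. Suppose that $\kappa>0$. The case $\kappa<0$ is the same with the bands interchanged. Put
\begin{equation}
  X_\pm=\langle(v\cdot n)|\psi_\pm|^2\rangle,\qquad
  \ell=\left\langle\frac1{v\cdot n}\right\rangle=\frac1{2u}\ln\frac{1+u}{1-u}.
\end{equation}
Equation~\eqref{pont} gives $X_+\le X_-$. The Cauchy inequality then gives $|j|^2\le c_1\ell X_-$, where $|j|$ is the Euclidean norm. Equation~\eqref{eig} for $\psi_-$ gives $X_-\le c_2\ell|j|^2/\kappa^2$. The constants depend only on the weights. Thus $\kappa\le\sqrt{c_1c_2}\,\ell$, and $\kappa(1-u)<d_0$ if $u$ is close enough to one.

Consequently $\varepsilon-v\cdot k=d_+-\kappa\,v\cdot n$ is positive at $\mathbf e$ and negative at $\mathbf v_1$. It therefore has infinitely many zeros. At each zero with $w_+\ne0$ we must have $v\cdot j=0$, since otherwise $|\psi_+|^2$ would have a nonintegrable singularity. So the quadratic form $Q-k\otimes k$ vanishes at infinitely many points of a circle $v\cdot a=0$, where $a$ is a nonzero real or imaginary part of $j$. On the hyperplane orthogonal to $a$ it is then a multiple of $\eta$, i.e.
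\begin{equation}\label{rank}
  Q-\lambda\eta=k\otimes k+a\otimes c+c\otimes a
\end{equation}
for some real $\lambda$ and $c$.

Equation~\eqref{rank} confines $k$ to a small set. It implies $\det(Q-\lambda\eta)=0$, which leaves at most four values of $\lambda$. If $Q-\lambda\eta$ has rank three, $k$ lies in its range and on the quadric $k(Q-\lambda\eta)^{-1}k=1$, with the inverse taken on the range. If the rank is two, $k$ lies in the range, because otherwise $Q-\lambda\eta-k\otimes k$ would have rank three. A smaller rank would make $\varepsilon$ linear. Thus $k$ belongs to a fixed finite union of two-dimensional surfaces. The vectors $n$ form a three-parameter family, so for almost all of them the line $k_*+\kappa n$, $\kappa\neq0$, misses these surfaces. For such an $n$ the eigenvalue $\kappa$ is not real. Since $A(k^*)=A(k)^*$, we may take $\Imm\kappa>0$.

It remains to pass to real wave vectors. We do this by the deformation argument used for hyperbolic polynomials~\cite{Gar51}. Assume that the channel is stable, and consider
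\begin{equation}
  f_t(z)=-\det A\big(k_*+zn+(\ii t,\mathbf 0)\big),\qquad \Imm z\ge0,\quad t>0 .
\end{equation}
This function is analytic in the closed half-plane, and by assumption it has no real zeros. It tends to one as $|z|+t\to\infty$, because $|z\,v\cdot n+\ii t|\ge\max\{(1-u)|z|,t\}$. By the argument principle the number of its zeros does not depend on $t$, and this number vanishes for large $t$. By Hurwitz's theorem the limit $f_0$ has no zeros with $\Imm z>0$. This contradicts $f_0(\kappa)=0$ and completes the proof.

Let us apply the result to a nonzero magnetic field, with $\mathbf E=0$. If $q$ is timelike, then $|h|\ge|v\cdot q|>0$. The difference $|h|-|v\cdot q|$ is nonnegative, is not identically zero, and vanishes in the two directions $\pm\mathbf B$. No linear function has these properties, so the conditions on $\varepsilon$ hold. The factors $\sin\theta$ and $\cos\theta$ vanish in at most two directions.

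A homogeneous stationary solution of Eq.~\eqref{Seq} has $\mathbf S$ parallel to $(b,0,v\cdot q)$. If it is continuous and $S_3$ has no zeros, then $q$ is timelike, since otherwise $\cos2\theta$ would vanish or tend to zero in some direction. Equations~\eqref{wL} and~\eqref{wF} now give two conclusions.

\emph{In a nonzero magnetic field, every continuous homogeneous stationary state of a two-flavor gas whose total lepton number is nonzero in all directions is unstable.} The same holds for the three-flavor states of Sec.~\ref{DISP} with timelike $q$ and a continuous, nowhere vanishing $G_1+G_2$.

\emph{For timelike $q$ and continuous $G_a$, the $1$--$3$ flavor waves are unstable in any nonzero magnetic field if the inequality}
\begin{equation}\label{crit}
  (G_1-G_3)(G_2+G_3)>0
\end{equation}
\emph{holds in all directions.} This inequality says that $G_3$ lies between $G_1$ and $-G_2$.

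Both conclusions extend to any $q$ and any nonzero electromagnetic field for which $h$ is nonlinear and has no zeros. The condition for the first one is then again that $G_1+G_2$ has no zeros.

Note that a gas without antineutrinos, with occupation numbers $f_1>f_3>f_2$ at every momentum, satisfies Eq.~\eqref{crit} and has no crossing in angle or energy. There is no conflict with Refs.~\cite{Mor22,Das22}, which do not include helicity mixing. There is none with Ref.~\cite{KhaShu21} either, since the new weights are of second order in the moment. The touching of the bands resembles the nesting behind Overhauser's spin density waves~\cite{Ove60}. Pontryagin's theorem is a known tool for counting unstable modes~\cite{ChuPel10}, and the signature of continuous spectra was studied for plasmas in Ref.~\cite{HagMor10}.

\section{Weak field\label{WEAK}}

In this section we show that in a weak field it is enough for Eq.~\eqref{crit} to hold in one direction, and we calculate the growth rate. Then we remove the restriction to a single moment.

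We multiply a fixed nonzero field by a small parameter $\alpha$, so that $b=\alpha b_1$, and keep $\Lambda$ and $G_a$ fixed. We suppose that the $G_a$ are smooth and that $g=G_1-G_3$ has no zeros. In this section $q$ and $\Sigma_a$ denote the zero-field values, and $q$ is timelike. By the implicit function theorem, Eq.~\eqref{self} has a solution $q+O(\alpha^2)$. At $\alpha=0$ the matrix~\eqref{A} is
\begin{equation}
  A_0^{\mu\nu}(p)=\eta^{\mu\nu}+\left\langle\frac{g\,v^\mu v^\nu}{v\cdot p}\right\rangle,\qquad p=k-q .
\end{equation}
We assume $\det A_0(-2q)\ne0$. An example of the exceptional case is treated in Sec.~\ref{ISO}.

\emph{Under these assumptions the $1$--$3$ waves are unstable in all sufficiently weak nonzero fields if and only if Eq.~\eqref{crit} holds in some direction. The growth rate of the modes constructed below is a positive constant times $\alpha^2$, up to $o(\alpha^2)$.}

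If Eq.~\eqref{crit} holds nowhere, Eq.~\eqref{nocross} gives stability. Suppose that it holds in a direction $\mathbf e$, which we can choose so that $b_1(\mathbf e)\ne0$. At $\alpha\to0$ the second band is resonant where $v\cdot(p+2q)=0$. We shall find a real zero-field wave for which this happens only near $\mathbf e$.

Consider the line $p=-2q+\kappa n$ with the null vector $n=(1,\mathbf e)$. Since $p^2=4q^2-4\kappa\,q\cdot n$, the vector $p$ is timelike on a half-line that contains $\kappa=0$. On this half-line $A_0=\eta\pm T$ with a fixed sign and a positive definite $T$. At the infinite end $T\to0$ by dominated convergence, because $|v\cdot p|\ge2|v\cdot q|$ there. At the finite end $p$ tends to a nonzero multiple of a null vector $v_0$, and $T$ diverges logarithmically along $v_0\otimes v_0$.

Near the finite end the form $T[a]$ on Euclidean unit vectors is bounded below by a positive constant. It tends to infinity unless $a$ approaches the hyperplane $v_0\cdot a=0$. On that hyperplane $a\cdot a\le0$, with equality only for $a\propto v_0$. It follows that $\eta-T$ becomes negative definite, while $\eta+T$ becomes positive on the plane spanned by $v_0$ and the time axis. In either case the signature of $A_0$ changes along the half-line.

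Since $A_0$ is nonsingular at $\kappa=0$, the signature changes on a compact interval that does not contain $\kappa=0$ and has nonsingular end points. This remains true if we replace $n$ by $(1,u\mathbf e)$ with $u$ slightly larger than one. We thus obtain a real timelike $p$ with $\det A_0(p)=0$ and a spacelike $p+2q=\kappa n$. The resonance takes place on the small circle $\mathbf v\cdot\mathbf e=1/u$, where Eq.~\eqref{crit} holds and $b_1\ne0$.

The quantity $n_\mu A_0^{\mu\nu}n_\nu=n^2+\langle g(v\cdot n)^2/(v\cdot p)\rangle$ is nonzero on the whole interval for $u=1$, and hence for $u$ close to one. So no vector $a$ in the kernel of $A_0(p)$ is proportional to $n$, and $v\cdot a$ does not vanish identically on the circle.

Now we put $k=p+q+(\alpha^2z,\mathbf 0)$. The first band is not resonant, and the denominator of the second has a nonzero gradient on the circle. The Plemelj formula gives $A=A_0+\alpha^2(A_2-zN)+o(\alpha^2)$, uniformly on compact subsets of $\Imm z>0$, where
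\begin{equation}
  N^{\mu\nu}=\left\langle\frac{g\,v^\mu v^\nu}{(v\cdot p)^2}\right\rangle,
  \qquad
  \Imm A_2^{\mu\nu}=\pi\left\langle\frac{(G_2+G_3)\,b_1^2}{4(v\cdot q)^2}\,v^\mu v^\nu\,\delta\big(v\cdot(p+2q)\big)\right\rangle .
\end{equation}
Let the kernel of $A_0$ have dimension $m$. Then $\alpha^{-2m}\det A$ tends to a nonzero constant times $\det(A_2-zN)$, with both matrices restricted to the kernel. The matrix $N$ is definite. The restriction of $\Imm A_2$ is nonzero and semidefinite, with the same sign as $N$. Therefore the imaginary parts of the roots $z$ add up to $\tr(N^{-1}\Imm A_2)>0$. At least one root lies in the upper half-plane, and Hurwitz's theorem proves the statement.

For a simple mode with real polarization $a$, the growth rate is
\begin{equation}\label{rate}
  \gamma=\frac\pi4\left\langle\frac{(G_2+G_3)\,b^2(v\cdot a)^2}{(v\cdot q)^2}\,\delta\big(v\cdot(p+2q)\big)\right\rangle
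  \left\langle\frac{(G_1-G_3)(v\cdot a)^2}{(v\cdot p)^2}\right\rangle^{-1}+o(\alpha^2).
\end{equation}

Let us turn to an arbitrary matrix $M$. We suppose that the differences $G_a-G_b$ have no zeros, that all $\Sigma_a$ and $\Sigma_a-\Sigma_b$ ($a\neq b$) are timelike, and that the three sums $\Sigma_a+\Sigma_b$ are timelike with the same orientation. The last condition holds where neutron-rich matter dominates the potential.

\emph{For an open dense subset of such potentials $\Lambda_a^0$, the conditions $M_{12}\ne0$ and Eq.~\eqref{crit} in some direction imply instability in all sufficiently weak nonzero fields, with the rate~\eqref{rate}.}

The unknowns are now all 36 components of $\delta\Sigma^\mu_{ab}$. At $\alpha=0$ their equations split into a nonsingular diagonal sector and six channels $(a,b)$. Each channel has a matrix of the form $A_0(K-\Sigma_a+\Sigma_b)$ with the weight $G_a-G_b$. We call a real $K$ regular for a channel if this argument is off the light cone and the determinant is nonzero. Off the light cone the determinant is the continuous boundary value of a nonzero analytic function of the frequency. Hence the nonregular frequencies are nowhere dense.

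After an arbitrarily small change of $\Lambda_a^0$ we have $\det A_0(-2q)\ne0$. We then choose $p$ as above and put $K=p+\Sigma_1-\Sigma_3$. The properties of $p$ that we used survive further small changes of $\Lambda_a^0$ at fixed $p$. By such a change we make $K$ regular for the five channels other than $(1,3)$, make the point $K=0$ regular for all six, and move $K\pm(\Sigma_a+\Sigma_b)$ off the light cone. This is possible because each frequency involved is a nonconstant linear function of $\Lambda_a^0$. All these conditions are open.

The levels of $H$ are simple at $\alpha=0$. So we can define $D$ by assigning the eigenvalues $\pm G_a$ to the perturbed eigenstates, and $D$ is smooth in $\Sigma$ and $\alpha$. The Jacobian of Eq.~\eqref{Sigma} is the linearized equation at $K=0$, which is nonsingular. Hence a stationary state exists for small $\alpha$. The shift of $\Sigma$ is $O(\alpha^2)$, since the sign of $\alpha$ can be absorbed into the helicity states.

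Each neutrino eigenstate acquires antineutrino components of order $\alpha$ and other neutrino components of order $\alpha^2$. The terms of Eq.~\eqref{resp} that connect a state with its own conjugate vanish, because $\delta H\,C$ is antisymmetric. The other angular integrals stay bounded near the real axis by our choice of $K$. The blocks that connect different channels are therefore $O(\alpha^2)$. Eliminating the nonsingular channels changes the $(1,3)$ block only by $O(\alpha^4)$.

To order $\alpha^2$ that block has real weights and three bands. They come from the pairs $(\nu_1,\nu_3)$, $(\bar\nu_2,\nu_3)$ and $(\nu_1,\bar\nu_2)$, together with their conjugates. The first two are those of Eq.~\eqref{wF}. The third has the denominator $v\cdot(p-\Sigma_2-\Sigma_3)$. It has no zeros, because $p$ and $-\Sigma_2-\Sigma_3$ are timelike with the same orientation. Thus $\Imm A_2$ is unchanged, and the previous argument applies.

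Suppose that all three moments are nonzero, and order the flavors so that $G_a>G_b>G_c$. If $G_a+G_c>0$ in some direction, then $G_c$ lies between $G_b$ and $-G_a$ there. If $G_a+G_c<0$, then $G_a$ lies between $G_b$ and $-G_c$. Hence, \emph{for generic potentials of this class, an uncrossed gas is unstable in every sufficiently weak nonzero field, unless possibly $G_a+G_c$ vanishes identically.}

Equation~\eqref{rate} has a simple meaning in the picture of resonant emission of flavor waves developed in Refs.~\cite{FioRaf24,FioRaf25b}. A superluminal wave cannot be emitted or absorbed in the transition $\nu_1\leftrightarrow\nu_3$. The field opens the transition $\bar\nu_2\leftrightarrow\nu_3$, which has a different resonance condition and a different population factor.

\section{Nonlinear stability\label{NONLIN}}

In this section we return to a single moment and prove a converse to the criterion~\eqref{crit} for finite perturbations. The field and the matter may now vary in space and time.

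Suppose that the $G_a$ are continuous and that in all directions
\begin{equation}\label{stab}
  (G_1-G_3)(G_2+G_3)<0,\qquad (G_2-G_3)(G_1+G_3)<0 .
\end{equation}
Up to the overall sign of $D$, there are two possibilities. If $G_3>|G_1|,|G_2|$, we let $\Pi$ be the projector on $\nu_3$. If $G_1,-G_2>|G_3|$, we let $\Pi$ be the projector on $\nu_1$ and $\bar\nu_2$. In both cases $\Pi$ projects on the largest eigenvalues of the stationary matrix $D_{\mathrm{st}}$. These are separated from the other eigenvalues by a gap.

We consider solutions in a periodic box. The integral $\int\dd^3x\,\langle\tr\Pi D\rangle$ is proportional to $L_3$ or $L_1-L_2$ and is conserved. Indeed, $\Pi$ commutes with the matter and field terms of $H$. The self-interaction contributes only the commutator $[J_\mu,J^\mu]=0$, where $J^\mu=\langle v^\mu R\rangle$.

The eigenvalues of $D$ are constant along each trajectory. Let $\Pi_D$ be the projector on the largest eigenvalues of $D$, with the same rank as $\Pi$. Then
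\begin{equation}
  W=\int\dd^3x\,\langle\tr(\Pi_D-\Pi)D\rangle
\end{equation}
is conserved. Let $\delta>0$ be a lower bound for the gap in both $D_{\mathrm{st}}$ and the initial $D$. Let $\Delta$ be an upper bound for the spread of the initial eigenvalues. We use the Hilbert--Schmidt norm, for which $\|\Pi_D-\Pi\|^2=2\tr\Pi_D(1-\Pi)$.

Evaluating the trace in the eigenbasis of $D$, we get $\tr(\Pi_D-\Pi)D\ge(\delta/2)\|\Pi_D-\Pi\|^2$. The same inequality for $D_{\mathrm{st}}$ gives, at the initial time,
\begin{equation}
  \tr(\Pi_D-\Pi)D\le-\frac\delta2\|\Pi_D-\Pi\|^2+\|\Pi_D-\Pi\|\,\|D-D_{\mathrm{st}}\|\le\frac{\|D-D_{\mathrm{st}}\|^2}{2\delta}.
\end{equation}
We also have $\|[\Pi,D]\|=\|[\Pi-\Pi_D,D]\|\le\Delta\|\Pi-\Pi_D\|$. Combining these estimates, we obtain for all times
\begin{equation}\label{bound}
  \int\dd^3x\,\big\langle\|[\Pi,D(t)]\|^2\big\rangle\le\frac{\Delta^2}{\delta^2}\int\dd^3x\,\big\langle\|D(0)-D_{\mathrm{st}}\|^2\big\rangle .
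\end{equation}

In view of Eq.~\eqref{Ddef}, the commutator $[\Pi,D]$ controls every element of $D$ that connects the third flavor with the other two. Thus, \emph{under the conditions~\eqref{stab}, this coherence stays small for any field and any density}, even when the lepton number waves grow. At zero field the argument reduces to the known link between stability and lepton number conservation~\cite{Joh24,FioRaf24}.

\section{Isotropic gas\label{ISO}}

In this section we evaluate the growth rates for constant $G_a$, matter at rest and $\mathbf E=0$. Then $q=(q_0,\mathbf 0)$ and $b=b_0\sin\vartheta$, where $b_0=\mu|\mathbf B|$ and $\vartheta$ is the angle between $\mathbf v$ and $\mathbf B$. We take $g>0$ and $\mathcal R=(G_2+G_3)/(G_1-G_3)>0$.

Consider transverse flavor waves that propagate along $\mathbf B$. With $x=p^0/|\mathbf p|>1$ and $L=\ln[(x+1)/(x-1)]$, their zero-field dispersion law is $|\mathbf p|=(g/4)[2x-(x^2-1)L]$. The two polarizations are equivalent, and Eq.~\eqref{rate} gives
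\begin{equation}\label{rateiso}
  \gamma=\frac{\pi\mathcal R}{8}\,\frac{b_0^2}{q_0^2}\,\frac{|\mathbf p|\,(1-y^2)^2}{xL-2},
  \qquad y=\frac{p^0+2q_0}{|\mathbf p|},\quad |y|<1 .
\end{equation}
For example, at $x=2$ and $y=0$ we have $-q_0=|\mathbf p|\approx0.18\,g$ and $\gamma\approx11\,\mathcal Rb_0^2/g$.

At $2q_0=g$ one has $\det A_0(-2q)=0$, the case excluded in Sec.~\ref{WEAK}. Put $\mathbf k=0$ and $\omega=-q_0+\delta\omega$. To leading order in $b_0$, the equation $A^{00}=0$ becomes $\delta\omega^2=-\mathcal R\langle b^2\rangle$. The rate is then linear in the field:
\begin{equation}\label{ratelin}
  \gamma=\sqrt{2\mathcal R/3}\;b_0 .
\end{equation}

For the lepton number waves we put $G=G_1+G_2$, $\mathbf k=0$ and $\omega=\ii\gamma$. The matrix $A$ is then diagonal. Its time component and its components transverse to $\mathbf B$ vanish if, respectively,
\begin{equation}
  6G\left\langle\frac{b^2}{h(\gamma^2+4h^2)}\right\rangle=1,
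  \qquad
  -3G\left\langle\frac{b^2\sin^2\vartheta}{h(\gamma^2+4h^2)}\right\rangle=1 .
\end{equation}
For $b_0\ll|q_0|$ these equations give
\begin{equation}\label{rateL}
  \gamma^2\approx\frac{4Gb_0^2}{q_0}-4q_0^2\quad(Gq_0>0),
  \qquad
  \gamma^2\approx-\frac{8Gb_0^2}{5q_0}-4q_0^2\quad(Gq_0<0).
\end{equation}
Thus homogeneous modes grow for $|q_0|\lesssim(|G|b_0^2)^{1/3}$. For $|G|\gg b_0$ this window is much wider than the ordinary spin-flavor resonance, $|q_0|\lesssim b_0$, and the rate can greatly exceed $b_0$.

Far outside this window the instability proved in Sec.~\ref{STRONG} is expected to be extremely slow. Keeping only the logarithms at the touching point $|\mathbf k|\approx2|q_0|$, $\mathbf k\perp\mathbf B$, one estimates $\ln(|q_0|/\gamma)\approx4|q_0|^3/(3|G|b_0^2)$. We give this only as an estimate. It agrees with the practical conclusion of Ref.~\cite{KhaShu21} that a tiny moment is unimportant for two flavors.

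As an illustration, take $\mu=10^{-12}\mu_{\mathrm B}$, $B=10^{13}\,\text{G}$ and a lepton density difference of $10^{32}\,\text{cm}^{-3}$. Then $b_0\approx0.29\,\text{m}^{-1}$ and $g\approx64\,\text{m}^{-1}$. For $\mathcal R=1$ the example below Eq.~\eqref{rateiso} gives $\gamma\approx15\,\text{km}^{-1}$, and Eq.~\eqref{ratelin} gives $\gamma\approx240\,\text{km}^{-1}$. The vacuum frequency at $E_\nu=10\,\text{MeV}$ is about $0.6\,\text{km}^{-1}$.

\section{Conclusion\label{CONCL}}

We have studied the stability of the Majorana neutrino gas described by the Hamiltonian of Ref.~\cite{Dvo12} in the limit of vanishing masses. Although the self-interaction does not flip helicity, in a magnetic field it makes helicity and flavor coherence grow exponentially in states that have no crossing.

First, in Secs.~\ref{KIN} and~\ref{DISP}, we have split the two-flavor dynamics into the independent systems~\eqref{Peq} and~\eqref{Seq}. We have also derived the dispersion relation~\eqref{A}, which is exact in the field.

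Second, in Sec.~\ref{STRONG}, we have proved that two bands of opposite sign always give an instability. In particular, no continuous homogeneous stationary two-flavor state with a lepton number of one sign is stable in a magnetic field.

Third, in Sec.~\ref{WEAK}, we have shown that Eq.~\eqref{crit} is necessary and sufficient for the growth of uncrossed flavor waves in a weak field with one moment, and we have found the rate~\eqref{rate}. For generic potentials in neutron-rich matter the condition remains sufficient for any matrix of moments.

Finally, in Secs.~\ref{NONLIN} and~\ref{ISO}, we have proved the nonlinear bound~\eqref{bound} and obtained the explicit rates~\eqref{rateiso}, \eqref{ratelin} and~\eqref{rateL}.

These results have several limits. Each growing mode is an isolated eigenvalue of the linearized problem, so it survives sufficiently small perturbations~\cite{Kat66}, such as small masses or collision rates. We have not treated the case in which these exceed $\gamma$. Our general statements give no lower bound on $\gamma$. The large rates of Sec.~\ref{ISO} require $\Sigma_1+\Sigma_2$ not to exceed the neutrino potential by much, as may happen near the electron fraction $Y_e=1/2$. Whether such layers are thick enough for the modes to grow needs a separate study. The generic statement for several moments does not cover exactly equal matter potentials for $\nu_\mu$ and $\nu_\tau$, whereas the single-moment results do.

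The flavor instability also needs a lepton number in a heavy flavor, since Eq.~\eqref{crit} fails for $G_\mu=G_\tau=0$. Such a lepton number is produced by muon creation in a protoneutron star~\cite{Bol17}. For instance, if the moment connects the $e$ and $\tau$ flavors, $G_\tau=0$ and $0<|G_\mu|<G_e$, then Eq.~\eqref{crit} holds for either sign of $G_\mu$ with a suitable labeling of the flavors.

\end{document}
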